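\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{Improved bounds for equiangular subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that at most $\frac{1}{k+1}\binom{n}{k}\binom{n+1}{k}$ subspaces of dimension $k$ in $\R^n$ can pairwise have a given positive principal angle. This improves the leading term in the bounds of Balla and Sudakov and of Wang and Ye by a factor of $(k+1)!/2^k$, and it is tight up to a factor $e^{O(k)}$ for all $k \le n/2$. Balla and Sudakov also asked for constructions of order $n^{2k}$ with respect to the minimum angle. We prove that for planes, the case introduced by Blokhuis, there are none. Such a family has size $O(n^3)$, and if its common angle is at least $n^{-1/5}$ then it has size $O(n^2)$, which is best possible.
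\end{abstract}

\section{Introduction} \label{introduction}

Lines through the origin are \emph{equiangular} if the angle between two of them does not depend on the pair. Write $N(n)$ for the largest number of such lines in $\R^n$. Gerzon (see \cite{LS73}) showed that $N(n) \le \binom{n+1}{2}$. In the other direction, de Caen \cite{dC00} found $\frac29 (n+1)^2$ lines with common angle $\arccos(1/(2^t+1))$ whenever $n = 3 \cdot 2^{2t-1}-1$. By monotonicity,
\begin{equation} \label{deCaen}
N(n) \ge (n+1)^2/72 \quad \text{for all } n \ge 1.
\end{equation}

This paper concerns the same problem on the set $\Gr(k,n)$ of $k$-dimensional subspaces of $\R^n$. If the columns of $\U$ and $\mathbf V$ are orthonormal bases of $U,V \in \Gr(k,n)$, then the \emph{principal angles} $0 \le \theta_1 \le \dots \le \theta_k \le \pi/2$ between $U$ and $V$ are the angles whose cosines are the singular values of $\U\T \mathbf V$. Following Balla and Sudakov \cite{BS19}, an \emph{angle distance} is a function $d$ which selects one of the principal angles of each pair, and $d$ is \emph{proper} if it vanishes only when $U = V$. For example $\theta_k$ is proper, while the minimum angle $\theta_1$ is not when $2 \le k<n$. We let $N^d_\alpha(k,n)$ be the largest size of a family in which all distinct $U,V$ have $d(U,V) = \alpha$, and put $N^d(k,n) = \max_{\alpha>0} N^d_\alpha(k,n)$.

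Blokhuis \cite{B93} proved that $N^{\theta_1}(2,n) \le \binom{2n+3}{4}$. Balla and Sudakov \cite{BS19} improved this and extended it to all angle distances, obtaining
\begin{equation} \label{BS}
N^d(k,n) \le \binom{\binom{n+1}{2}+k-1}{k}.
\end{equation}
For fixed $k$ this is $(1+o(1))\, n^{2k}/(2^k k!)$. Wang and Ye \cite{WY25} recently subtracted a term of order at most $n^{2k-2}$ from \eqref{BS}, which leaves the leading term unchanged. A construction in \cite{BS19} shows that $n^{2k}$ is the right order for proper $d$. Two questions about \eqref{BS} were raised there. What is the correct dependence on $k$? And is the order $n^{2k}$ also attained by distances that are not proper, in particular by $\theta_1$?

In Section~\ref{angle} we improve \eqref{BS} and deduce that $N^d(k,n) = (\Theta(n/k))^{2k}$ for all proper $d$ and all $k \le n/2$. This answers the first question up to a factor $e^{O(k)}$. In Sections~\ref{minimum} and~\ref{quadratic} we answer the second question in the negative for planes. We show that $N^{\theta_1}(2,n) = O(n^3)$, and that the maximum over all angles $\alpha \ge n^{-1/5}$ is $\Theta(n^2)$. Section~\ref{remarks} describes what remains open.

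\section{Angle distances} \label{angle}

The bound \eqref{BS} comes from attaching a determinant to each subspace and counting all polynomials of degree $k$ in the entries of a symmetric matrix. We use essentially the same determinants, but observe that they involve only the $k \times k$ minors of the matrix. This lets us count in the Pl\"ucker coordinate ring, as Wang and Ye \cite{WY25} did for the Fubini--Study distance.

For an $n \times k$ matrix $\U$ and a $k$-set $I \subseteq [n]$, let $p_I(\U)$ be the minor with rows $I$. We need the classical fact that the polynomials $p_Ip_J$ span a space whose dimension is the number of semistandard tableaux with two columns of length $k$ and entries in $[n]$, see \cite[Chapter 8]{F97}. This number is
\begin{equation} \label{Hodge}
\binom nk^2 - \binom{n}{k-1}\binom{n}{k+1} = \frac{1}{k+1}\binom nk \binom{n+1}{k}.
\end{equation}

\begin{theorem} \label{t_upper}
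For all $k \le n$, every angle distance $d$ on $\Gr(k,n)$ and every $\alpha>0$,
\[ N^d_\alpha(k,n) \le \frac{1}{k+1}\binom nk \binom{n+1}{k}. \]
\end{theorem}
\begin{proof}
Let $\U_1,\dots,\U_m$ be orthonormal bases of the subspaces, let $\lambda = \cos^2\alpha<1$ and put $X_j = \U_j\U_j\T - \lambda I_n$. For $i \ne j$ the matrix $\U_i\T X_j \U_i$ is singular, because $\alpha$ is a principal angle of the pair. For $i=j$ it equals $(1-\lambda)I_k$. So the matrix $(\det \U_i\T X_j\U_i)_{i,j}$ has rank $m$. By the Cauchy--Binet formula,
\[ \det \U_i\T X_j \U_i = \sum_{I,J} p_I(\U_i)\,p_J(\U_i) \det (X_j)_{I,J}. \]
Hence each column of this matrix is obtained by evaluating a linear combination of the $p_Ip_J$ at $\U_1,\dots,\U_m$, and $m$ is at most \eqref{Hodge}.
\end{proof}

For fixed $k$ the new bound is $(1+o(1))\,n^{2k}/(k!\,(k+1)!)$. The gain is enough to match the construction of \cite{BS19}.

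\begin{corollary} \label{c_k}
If $d$ is a proper angle distance and $1 \le k \le n/2$, then
\[ \left(\frac{n}{9k}\right)^{2k} \le N^d(k,n) \le \left(\frac{en}{k}\right)^{2k}. \]
\end{corollary}
\begin{proof}
The bound in Theorem~\ref{t_upper} is at most $\binom nk^2$. For the lower bound, take $N(s)$ equiangular lines in $\R^s$ with common angle $\alpha$, where $s = \lfloor n/k\rfloor$. As in \cite{BS19}, form all direct sums $\ell_1 \oplus\dots\oplus \ell_k \subseteq \R^{ks}$ of these lines. The principal angles between two different sums lie in $\{0,\alpha\}$, so their distance is $\alpha$. Now apply \eqref{deCaen}.
\end{proof}

\section{The minimum angle} \label{minimum}

The construction above fails for $\theta_1$, since two sums with a common summand intersect. For planes one can keep only the sums $\ell\oplus\ell$, which gives $\Omega(n^2)$ planes with common angle at least $\pi/3$. The next theorem shows that this is optimal unless the angle is very small.

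\begin{theorem} \label{t_planes}
There is an absolute constant $C$ such that $N^{\theta_1}_\alpha(2,n) \le Cn^2$ for all $\alpha \ge n^{-1/5}$, and $N^{\theta_1}_\alpha(2,n) \le Cn^3$ for all $\alpha>0$.
\end{theorem}

Let $U_1,\dots,U_m$ be planes in $\R^n$ with pairwise minimum angle $\alpha$. We may assume $\alpha<\pi/2$, as otherwise $m \le n/2$. Write $1/\cos\alpha = \Delta = 1+\delta$. From now on a \emph{frame} of $U_i$ is a matrix $\U_i = (u_i,v_i)$ whose columns are orthogonal vectors in $U_i$ of squared length $\Delta$. We use $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. The matrices $A_{ij} = \U_i\T\U_j$ satisfy
\[ A_{ii} = \Delta I, \qquad \|A_{ij}\|_{\rm op} = 1 \quad (i \ne j). \]
Consequently the polynomial
\[ \Phi(A) = \det(I - A\T A) = 1 - \|A\|^2 + (\det A)^2 \]
vanishes at $A_{ij}$ for $i \neq j$, while $\Phi(A_{ii}) = \tan^4\alpha$.

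The second bound in Theorem~\ref{t_planes} follows from the first together with the next lemma, which is an analogue of the bound $O(n/\cos^2\alpha)$ of Glazyrin and Yu \cite{GY18} for lines.

\begin{lemma} \label{l_small}
We have $m = O(n^3/\cos^2\alpha)$.
\end{lemma}
\begin{proof}
Let $c = \cos\alpha$, let $P$ be the projection onto $(U_1+U_2)^\perp$, and put $\omega_i = Pu_i\wedge Pv_i$. The matrix with entries $\det A_{ij} = \ip{u_i\wedge v_i}{u_j\wedge v_j}$ differs from $(\ip{\omega_i}{\omega_j})$ by a matrix of rank at most $4n$. Both $(\ip{\omega_i}{\omega_j})$ and $(\|A_{ij}\|^2)$ have rank at most $n^2$. So the positive semidefinite matrix $(\ip{\omega_i}{\omega_j}^2)$ differs from $(\Phi(A_{ij})) = \tan^4\alpha\cdot I_m$ by a matrix of rank $O(n^3)$. Taking its trace gives
\[ \sum_i |\omega_i|^4 \ge (m - O(n^3))\tan^4\alpha. \]
It therefore suffices to show that $|\omega_i|^2 \le (1-c^2/4)\tan^2\alpha$ for $i \ge 3$, since $\omega_1=\omega_2=0$.

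Choose unit vectors $q_1 \in U_1$ and $q_2 \in U_2$ at angle $\alpha$ from $U_i$, with $g = \ip{q_1}{q_2} \in [0,c]$. Their projections onto $U_i$ have length $c$ and inner product $c^2h$ for some $|h| \le 1$. Replacing $P$ by the projection onto $\{q_1,q_2\}^\perp$ can only increase $|\omega_i|$. Computing the Gram determinant of $q_1,q_2,u_i,v_i$ in two ways, we get
\[ c^2|\omega_i|^2 \le \frac{(1-c^2)^2 - (g-c^2h)^2}{1-g^2}. \]
If $g \le c^2$, this is at most $(1-c^2)/(1+c^2)$. If $g \ge c^2$, it is largest for $h=1$, and then equals
\[ 1 - \frac{2c^2}{1+g} \le 1 - \frac{2c^2}{1+c} = (1-c^2)\left(1 - \frac{c^2}{(1+c)^2}\right). \]
In both cases it is at most $(1-c^2)(1-c^2/4)$.
\end{proof}

\section{The quadratic bound} \label{quadratic}

To prove the first bound in Theorem~\ref{t_planes}, we choose a unit vector that is close to many of the planes, optimising a trade-off between closeness and number. We then show that this choice can be improved. There are two arguments, according to whether or not many of the planes lie near a single plane. The idea of removing the common component of a cluster of vectors comes from the work of Bukh \cite{B16} and of Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS18} on lines. Our moment inequalities are in the spirit of Sidelnikov \cite{S74} and Delsarte, Goethals and Seidel \cite{DGS77}, and Lemma~\ref{l_diffuse} uses an energy increment as in Frieze and Kannan \cite{FK99}.

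Suppose that the bound fails. Then there is a sequence of families with $\alpha \ge n^{-1/5}$ and $m/n^2 \to \infty$, and $n\to\infty$ by Theorem~\ref{t_upper}. Asymptotic notation refers to this sequence and is uniform in the indices $i,j$. We write $f \gg g$ for $f/g\to\infty$. We pass to subsequences freely, so bounded parameters may be assumed to converge. The Gram matrix of the $2m$ frame vectors has rank at most $n$ and trace $2m\Delta$. Thus $4m^2\Delta^2/n \le 2m^2+2m\Delta^2$, which gives $\Delta \le \sqrt n$.

Given $T \subseteq [m]$, we write $\E$ for the average over $i \in T$ or over all $(i,j) \in T^2$, \emph{including the diagonal}. A bar denotes an average over $i$, and we often omit the indices $i,j$. Products of Gram kernels are Gram kernels, and so have nonnegative average. If $R = R_{ij} = X_i\T X_j$ for $n \times 2$ matrices $X_i$, then the diagonal entries $R_{11}, R_{22}$ of $R$, as well as $\det R$ and $\|R\|^2$, are Gram kernels. We also use that $\E\ip{x_i}{y_j}^2 = \ip{\E xx\T}{\E yy\T}$, and that at most $n+1$ vectors in $\R^n$ have pairwise negative inner products.

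\subsection*{Moment inequalities}

Suppose that $f_{ij} = \ip{z_i}{z_j} \le b$ for distinct $i,j \in T$, where $b>0$, and that $|z_i|^2 \le \Lambda$. The quantity $(b-f)(b+f)^2$ is nonnegative off the diagonal and at least $-4\Lambda^3$ on it. Since $\E f^3 \ge 0$, we obtain
\begin{equation} \label{cubic}
\|\E zz\T\|^2 = \E f^2 \le b^2 + b\,\E f + \frac{4\Lambda^3}{b|T|}, \qquad |\bar z|^2 = \E f \le b + \frac{\Lambda}{|T|}.
\end{equation}
Put $\kappa = \delta/(100\sqrt n)$, and note that $\kappa<1$.

\begin{lemma} \label{l_gap}
There is a constant $C_0$ such that if $|T| \ge C_0n^{3/2}$, then $1-|\bar u|^2 \ge \kappa$ for every choice of frames.
\end{lemma}
\begin{proof}
Suppose that $\gamma = 1-|\bar u|^2<\kappa$. The numbers $d_i = 1-\ip{u_i}{\bar u}$ have mean $\gamma$ and are at least $-\delta/|T| \ge -\kappa$. So at least half of them are at most $3\kappa$. For these indices the vectors $z_i = u_i-\bar u$ satisfy $\ip{z_i}{z_j} \le d_i+d_j-\gamma \le 7\kappa$ and $|z_i|^2 = \delta+2d_i-\gamma \in [\delta/2,2\delta]$. Then \eqref{cubic} gives
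\[ \frac{\delta^2}{4n} \le \|\E zz\T\|^2 \le 98\kappa^2 + O\left(\frac{\delta^2}{C_0n}\right), \]
which is false for large $C_0$.
\end{proof}

Call a set \emph{large} if its size is $\gg n^{3/2}$, and call vectors $z_i$ \emph{diffuse} if $\|\E zz\T\|_{\rm op} = o(1)$. Diffuse vectors have mean $o(1)$, and almost all of them have projection $o(1)$ onto any given subspace of bounded dimension. Here and below, almost all means all but a proportion $o(1)$.

\begin{lemma} \label{l_diffuse}
Let $S$ be large, and let $(z_i)_{i \in S}$ satisfy $|z_i|^2 = O(\sqrt n)$ and $\ip{z_i}{z_j} \le O(1)$ for $i \ne j$.
\begin{enumerate}
\item[(a)] There is a large $T \subseteq S$ whose mean $\bar z$ is bounded and on which the vectors $z_i-\bar z$ are diffuse. We can require $|T| \ge p|S|$ for any prescribed $p = o(1)$.
\item[(b)] If $\ip{z_i}{z_j} \le \rho_i+\rho_j$ for $i \ne j$, where $\rho_i = O(1)$, then $\|\E zz\T\| \le 2\E\rho+o(1)$ on $S$.
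\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{cubic} there is a constant $C$ such that $|\bar z_T|^2 \le C$ whenever $|T| \ge \sqrt n$. Fix $0<\tau<1/4$, and let $g(p)$ be the maximum of $|\bar z_T|^2$ over sets with $|T| \ge p|S|$. There is $p = \tau^j$ with $j \le C/\tau^2$ such that $g(\tau p) \le g(p)+\tau^2$. Let $T$ attain $g(p)$. If $T' \subseteq T$ has relative size $q \in [\tau,1/2]$, then
\[ g(p) + \frac{q}{1-q}|\bar z_{T'}-\bar z_T|^2 = q|\bar z_{T'}|^2+(1-q)|\bar z_{T\setminus T'}|^2 \le g(p)+\tau^2, \]
so $|\bar z_{T'}-\bar z_T|^2 \le \tau$. Hence for any unit vector $e$, fewer than $\tau|T|$ indices in $T$ have $\ip{z_i-\bar z_T}{e}>\sqrt\tau$. Also, fewer than $\sqrt n$ indices have $\ip{z_i}{e}>\sqrt C$. Applying this to $\pm e$ gives $\E\ip{z_i-\bar z_T}{e}^2 = O(\tau+n/|T|)$. Now let $\tau\to0$ sufficiently slowly.

(b) By repeated use of (a), we partition almost all of $S$ into large sets, on each of which $\rho_i = \rho+o(1)$ and $z_i = z+z_i'$, where $z$ is bounded, the $z_i'$ are diffuse and $\ip{z}{z_i'} = o(1)$. On such a set $\ip{z_i'}{z_j'} \le 2\rho-|z|^2+o(1)$ for $i \ne j$. Averaging shows that this bound is at least $-o(1)$, and then \eqref{cubic} gives $\|\E z'z'^{\intercal}\| \le 2\rho-|z|^2+o(1)$. So $\|\E z_iz_i\T\| \le 2\rho+o(1)$ on each set. By \eqref{cubic} again, the leftover set $L$ has $\|\sum_{i\in L}z_iz_i\T\| = O(|L|+n^{3/4}|L|^{1/2}) = o(|S|)$. The triangle inequality completes the proof.
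\end{proof}

\begin{lemma} \label{l_quartic}
Let $Y_i = (x_i,y_i)$ have diffuse columns with $\|\E xx\T\|, \|\E yy\T\| = O(1)$. Put $F = \|Y_i\T Y_j\|^2$, $s = \E\ip{y_i}{y_j}^2$ and $r = \E\ip{x_i}{y_j}^2$. Then
\[ \E F^2 \ge (\E F)^2+2s^2+4r^2-o(1). \]
In particular, taking $x_i=0$, we have $\E\ip{y_i}{y_j}^4 \ge 3s^2-o(1)$.
\end{lemma}
\begin{proof}
If $s = o(1)$ then $r = o(1)$ and there is nothing to prove, so assume $s = \Omega(1)$. Let $P_i = Y_iY_i\T$ and $M = \E yy\T$, so that $\E F^2 = \|\E P\otimes P\|^2$. The three tensors $\bar P_{ab}\bar P_{cd}$, $M_{ac}M_{bd}$ and $M_{ad}M_{bc}$ have norms $\E F \geq s$, $s$ and $s$. Their mutual inner products are $\tr(\bar PM\bar PM)$ and $\tr M^4$, which are $o(1)$ because $\|M\|_{\rm op} = o(1)$. The inner product of $\E P\otimes P$ with the first tensor is $\E\ip{P_i}{\bar P}^2 \ge (\E F)^2$. With each of the other two it is $\E\|Y_i\T MY_i\|^2 \ge s^2+r^2$. Bessel's inequality gives $\E F^2 \ge (\E F)^2+2(s^2+r^2)^2/s^2-o(1)$.
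\end{proof}

We will combine these estimates by means of the following elementary fact.

\begin{lemma} \label{l_numbers}
There are no reals $\beta_1,\beta_2 \in (0,1]$, $s_1,s_2 \ge 0$ and $0 \le r \le \sqrt{s_1s_2}$ such that, for $\ell = 1,2$,
\begin{gather}
3s_\ell \le \beta_\ell, \qquad 4s_\ell-3s_\ell^2 \le \beta_\ell^2, \label{e1}\\
\beta_1\beta_2 \le \beta_2s_1+\beta_1s_2+2r, \label{e2}\\
4(1-\beta_1)s_1+4(1-\beta_2)s_2+2s_\ell^2+4r^2 \le 1/4. \label{e3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\sigma_\ell = s_\ell/\beta_\ell \le 1/3$ and $q = 1-\sigma_1-\sigma_2$, and assume by symmetry that $\sigma_1 \le \sigma_2$. By \eqref{e1}, $\beta_\ell \ge 4\sigma_\ell/(1+3\sigma_\ell^2) \ge 3\sigma_\ell$. By \eqref{e2},
\[ q \le \frac{2r}{\beta_1\beta_2} \le 2\sqrt{\frac{\sigma_1\sigma_2}{\beta_1\beta_2}} \le \frac12\sqrt{(1+\sigma_1)(1+\sigma_2)} \le \frac12+\frac{\sigma_1+\sigma_2}{4}. \]
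Thus $\sigma_1+\sigma_2 \ge 2/5$ and $\sigma_2 \ge 1/5$. This implies $4s_2 \ge 4/7$, so $4(1-\beta_2)s_2 \ge (1-\beta_2^2)/4$. We insert this and $2r \ge \beta_1\beta_2q$ into \eqref{e3} with $\ell=2$, and divide by $\beta_2^2$, to get
\[ \frac14 \ge 2\sigma_2^2+\beta_1\big(4\sigma_1(1-\beta_1)+\beta_1q^2\big) \ge 2\sigma_2^2+3\sigma_1\min(4\sigma_1,q^2). \]
However, $2\sigma_2^2+12\sigma_1^2 \ge \frac{12}{7}(\sigma_1+\sigma_2)^2>1/4$. Moreover $\sigma_1q^2$ is log-concave in $\sigma_1 \in [2/5-\sigma_2,\sigma_2]$, so it is smallest at an endpoint. At the two endpoints, $2\sigma_2^2+3\sigma_1q^2$ is at least
\[ 2\sigma_2^2+\tfrac{27}{25}\left(\tfrac25-\sigma_2\right) > 0.28 \qquad\text{and}\qquad 2\sigma_2^2+\tfrac35(1-2\sigma_2)^2 \ge \tfrac3{11} \]
respectively. Both exceed $1/4$, a contradiction.
\end{proof}

\subsection*{Clusters of planes}

For a unit vector $w$ and $0<\eps\le1$, define the cluster
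\[ H(w,\eps) = \{ i : |\U_i\T w|^2 \ge 1-\eps \}. \]
Its members have frames with $v_i\perp w$ and $\ip{u_i}{w} \ge \sqrt{1-\eps}$, which we call \emph{adapted to $w$}. By Lemma~\ref{l_gap}, if $|H(w,\eps)| \ge C_0n^{3/2}$ then $\eps\ge\kappa$. We call a set $S$ \emph{$\eta$-flat} if its frames can be chosen so that $\|\bar\U\|^2 \ge 2-\eta$ on every nonempty subset of $S$. We first show that a cluster without a substantial flat part can be tightened cheaply.

\begin{lemma} \label{l_round}
Fix $\eta>0$. Let $S = H(w,\eps)$ have size $\gg n^{3/2}\Delta$, and suppose that its largest $\eta$-flat subset has size $o(|S|)$. Then, along a subsequence, $|H(w',\eps/4)|>|S|/2$ for some unit vector $w'$.
\end{lemma}
\begin{proof}
Let $D = \diag(\sqrt\eps,1)$. Call $T\subseteq S$ a \emph{cell} if $|T|\gg n^{3/2}\Delta$ and it has frames $\U_i = V+X_i$, with $X_i = (\sqrt\eps\,x_i,y_i)$, such that
\begin{enumerate}
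\item[(i)] the $x_i$ and the $y_i$ are diffuse and have squared length $O(\sqrt n)$;
\item[(ii)] $V\T X_i = D\,o(1)\,D$ for all $i\in T$, where $o(1)$ denotes a $2\times2$ matrix;
\item[(iii)] $V\T V = \diag(a_1,a_2)$, where $a_1 = 1+O(\eps)$ and $a_2 \le 1-\eta/3$.
\end{enumerate}

\emph{Step 1: every subset of $S$ of size at least $|S|/2$ contains a cell.}
Take frames adapted to $w$ and write $u_i = h_iw+\sqrt\eps\,u_i^*$ with $u_i^*\perp w$. The $u_i^*$ with $h_i>1$ have pairwise negative inner products, so we may discard these indices. We have $\ip{u_i^*}{u_j^*} \le 1$ for $i \ne j$, and $|u_i^*|^2 \le 1+\delta/\eps = O(\sqrt n)$. Pass to a subset on which $h_i = h+o(\eps)$, and apply Lemma~\ref{l_diffuse}(a) to the vectors $(u_i^*,v_i)\in\R^{2n}$. Put $V = (hw+\sqrt\eps\,\bar u^*,\bar v)$. Then (i) holds, and (ii) holds after deleting a proportion $o(1)$ of the indices.

The proportion of indices retained can be made to decay as slowly as we wish. So we may assume that the resulting set $T$ has size $\gg n^{3/2}\Delta$ and is not $\eta$-flat. As $\ip{\U_i}{V} = \|V\|^2+o(1)$ on $T$, the smaller eigenvalue of $V\T V$ must be at most $1-\eta/3$. Also $I-V\T V = D\,O(1)\,D$. Hence $V\T V$ is brought to the form (iii) by a rotation $Q$ through an angle $O(\sqrt\eps)$. Since $DQD^{-1} = O(1)$, applying $Q$ to all the frames preserves (i) and (ii).

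\emph{Step 2: in a cell, $a_1 = 1+o(\eps)$ and $\E\ip{y_i}{y_j}^2 \le (1-a_2)^2-\Omega(1)$.}
Let $R = X_i\T X_j$ and $A' = V\T V+R$, so that $A' = A+D\,o(1)\,D$ by (ii). Put
\[ \beta_\ell = 1-a_\ell^2, \qquad s_\ell = \E R_{\ell\ell}^2, \qquad r = \E R_{12}^2 = \E R_{21}^2 \le \sqrt{s_1s_2}. \]
By (i), $\E R_{11} = o(\eps)$ and $\E R_{22} = o(1)$. The entries of $A_{ij}$ are at most $1$ for $i\ne j$, so Lemma~\ref{l_diffuse}(b) gives
\begin{equation} \label{sbound}
\sqrt{s_1} \le 1-a_1+o(\eps), \qquad \sqrt{s_2} \le 1-a_2+o(1).
\end{equation}

Let $f = R_{22}$ and fix $\tau\ge0$. The quantity $(1-(a_2+f)^2)(f+\tau)^2$ is at least $-o(1)$ off the diagonal. The diagonal contributes $O(\Delta^4/|T|) = o(1)$ to its average. Using $\E f^3\ge0$ and Lemma~\ref{l_quartic}, we find that in the limit
\[ (\beta_2-s_2)\tau^2-4a_2s_2\tau+s_2(\beta_2-3s_2) \ge 0. \]
Taking $\tau=0$ and then $\tau = 2a_2s_2/(\beta_2-s_2)$ proves that the limits satisfy \eqref{e1} for $\ell=2$. If $s_2 \ge (1-a_2)^2$ in the limit, then \eqref{e1} gives $3+a_2^2 \le 4-3s_2 \le (1+a_2)^2$, contrary to $a_2<1$. This proves the second assertion.

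Next we average $\Phi(A')$, using the expansion
\[ \Phi(A) = (1-A_{11}^2)(1-A_{22}^2)-A_{12}^2-A_{21}^2-2A_{11}A_{22}A_{12}A_{21}+A_{12}^2A_{21}^2 \]
in the entries of $A$. For $i\ne j$, put $g = 1-A_{11} \ge 0$. Then $A_{12},A_{21} = O(\sqrt g)$, so $\Phi(A') = \Phi(A)+o(\eps+g) = o(\eps+g)$. The mean of $g$ over these pairs is $O(\eps)$. For $i=j$ we have $\Phi(A') = O((\delta+\eps)\Delta^3) = O(\eps n^{3/2}\Delta)$. Therefore $\E\Phi(A') = o(\eps)$. On the other hand $\det A' = a_1a_2+a_2R_{11}+a_1R_{22}+\det R$ is a sum of Gram kernels, so
\[ \E(\det A')^2 \ge a_1^2a_2^2+2a_1^2a_2\,\E R_{22}+a_2^2s_1+a_1^2s_2. \]
Subtracting $\E\|A'\|^2-1$, and noting that $\beta_1\E R_{22} = o(\eps)$, we obtain
\begin{equation} \label{main}
\beta_1\beta_2 \le \beta_2s_1+\beta_1s_2+2r+o(\eps).
\end{equation}

Suppose now that $(1-a_1)/\eps$ has a positive limit. If $\eps\to0$, divide \eqref{main} by $\beta_1$ and use \eqref{sbound} to get $\beta_2 \le s_2+\sqrt{s_2}$ in the limit. Then $s_2>0$, and \eqref{e1} gives $3 \le 4-3s_2 \le (1+\sqrt{s_2})^2$. This is impossible, as $s_2 \le 1/3$.

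If instead $\eps = \Omega(1)$, then the limits satisfy \eqref{e2}, and the proof of \eqref{e1} also applies to $\ell=1$. Off the diagonal $\|A'\|^2$ lies in $[1-o(1),2+o(1)]$, so its variance is at most $1/4+o(1)+O(\Delta^4/|T|) = 1/4+o(1)$. But $\|A'\|^2 = a_1^2+a_2^2+2K+\|R\|^2$, where $K = a_1R_{11}+a_2R_{22}$ satisfies
\[ \E K = o(1), \qquad \E K^2 \ge a_1^2s_1+a_2^2s_2, \qquad \E K\|R\|^2 \ge 0. \]
Bounding the variance of $\|R\|^2$ by Lemma~\ref{l_quartic} gives \eqref{e3} in the limit. This contradicts Lemma~\ref{l_numbers}. Hence $a_1 = 1+o(\eps)$, and $s_1 = o(\eps^2)$ by \eqref{sbound}.

\emph{Step 3: comparing two cells.}
Let $T$ be a cell, let $V_1$ be the first column of its matrix $V$, and put $w' = V_1/|V_1|$. If the lemma fails, there is a cell $T'$ disjoint from $H(w',\eps/4)$. We mark its data with primes. Almost all pairs $(i,j)\in T\times T'$ have the following two properties. First, the projections of $x_i,y_i,x_j',y_j'$ onto the column spaces of $V$ and $V'$ together are $o(1)$. Second, by Step 2 and Cauchy--Schwarz, $\ip{x_i}{x_j'}$, $\ip{x_i}{y_j'}$ and $\ip{y_i}{x_j'}$ are $o(1)$. Moreover the mean of $\ip{y_i}{y_j'}^2$ is at most $\sqrt{s_2s_2'}$. So by Step 2 and Markov's inequality we can choose such a pair with $i\ne j$ and
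\[ |\ip{y_i}{y_j'}| \le (1-\Omega(1))\sqrt{(1-a_2)(1-a_2')}. \]
Take unit vectors $\xi,\xi'\in\R^2$ with $\ip{\U_i\xi}{\U_j\xi'} = 1$, and put $e = V\xi-V'\xi'$. Expanding the inner product gives
\[ |e|^2+2-|V\xi|^2-|V'\xi'|^2 = 2\ip{X_i\xi}{X_j'\xi'}+2\ip{X_i\xi}{V\xi-e}+2\ip{X_j'\xi'}{V'\xi'+e}. \]
By (ii), Step 2 and the choice of the pair, this becomes
\[ |e|^2+(1-a_2)\xi_2^2+(1-a_2')\xi_2'^2 = 2\ip{y_i}{y_j'}\xi_2\xi_2'+o(\eps+|e|^2+\xi_2^2+\xi_2'^2). \]
It follows that $e$, $\xi_2$ and $\xi_2'$ are $o(\sqrt\eps)$, and hence that $V_1' = \pm V_1+o(\sqrt\eps)$. Both vectors have length $1+o(\eps)$. Therefore
\[ \pm\ip{u_j}{V_1} = \ip{V_1'}{\pm V_1}+\sqrt\eps\ip{x_j'}{V_1'}+\sqrt\eps\ip{x_j'}{\pm V_1-V_1'} = 1+o(\eps). \]
So $j\in H(w',\eps/4)$, a contradiction.
\end{proof}

For flat sets a tightening has a real cost. Nearby planes inside a common three-dimensional space suggest that dividing $\eps$ by $K$ may cost a factor $\sqrt K$. The next lemma shows that the cost is not much greater. Fix $\mu = 11/20$ and $\nu = 1/100$.

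\begin{lemma} \label{l_flat}
There is an absolute constant $\eta>0$ such that every large $\eta$-flat set $S\subseteq H(w,\eps)$ satisfies $|S|\eps^{-\mu} = O(n^{3/2}\kappa^{-\mu-\nu})$.
\end{lemma}
\begin{proof}
Consider all $T\subseteq S$ with $|T| \ge C_0n^{3/2}$, and all frames obtained by rotating each of the frames that witness flatness. Put $\Gamma = I-\bar\U\T\bar\U$, and let $\gamma_1,\gamma_2$ be its diagonal entries. They lie in $[\kappa,1]$ by Lemma~\ref{l_gap}. Choose $T$ and the frames to maximise
\[ \Pi = |T|\,\gamma_1^{-\mu}\gamma_2^{-\nu}. \]
Frames adapted to $w$ show that $\Pi \ge |S|\eps^{-\mu}$, so it suffices to prove that $|T| = O(n^{3/2})$. Suppose that $T$ is large. Implied constants below do not depend on $\eta$.

\emph{Step 1: consequences of maximality.}
Since $\mu>\nu$ and all frames may be rotated simultaneously, $\Gamma$ is diagonal and $\gamma_1\le\gamma_2$. Comparison with the original frames gives $\gamma_1\le\eta$. In those frames $\|I-A_{ij}\|^2 \le 2\tr(I-A_{ij})$ for $i\ne j$, and the right side has mean $O(\eta)$. Thus in the new frames $A_{ij}$ is on average within $O(\sqrt\eta)$ of a rotation. A rotation has equal diagonal entries, so $\gamma_2 = O(\sqrt\eta)$.

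Write $\Sym B = (B+B\T)/2$ and $\tilde B = \Gamma^{-1/2}B\Gamma^{-1/2}$ for $2\times2$ matrices $B$. Put
\[ X_i = \U_i-\bar\U, \qquad L_i = \bar\U\T X_i, \qquad \rho_i = \Gamma/2-\Sym L_i, \qquad R_{ij} = X_i\T X_j. \]
Then $\E X = 0$ and $\E\tilde\rho = I/2$, and we have
\[ B_{ij} := I-A_{ij} = \Gamma-L_i\T-L_j-R_{ij}, \qquad G_{ij} := \Sym B_{ij} = \rho_i+\rho_j-\Sym R_{ij}. \]
Note that $G_{ij}\succeq0$ for $i\ne j$, and $G_{ii} = -\delta I$. Averaging over $j$ gives $\tilde\rho_i \succeq -(1/2+o(1))I$.

Deleting $i$ from $T$ multiplies $\gamma_\ell$ by at most $1+(1-2(\tilde\rho_i)_{\ell\ell})/(|T|-1)$. As this cannot increase $\Pi$, we have $\mu(2(\tilde\rho_i)_{11}-1)+\nu(2(\tilde\rho_i)_{22}-1) \le 1$. Hence $\tilde\rho_i = O(1)$. Differentiating $\Pi$ with respect to a rotation of the $i$th frame gives $\mu(L_i)_{12}/\gamma_1 = \nu(L_i)_{21}/\gamma_2$. So these two entries have the same sign, and $\tilde L_i = O(1)$ as well.

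The columns of $X_i\Gamma^{-1/2} = (x_i,y_i)$ have squared length $O(1+\delta/\gamma_1) = O(\sqrt n)$. Since $G_{ij}\succeq0$, Lemma~\ref{l_diffuse}(b) shows that $\|\E xx\T\|$ and $\|\E yy\T\|$ are at most $1+o(1)$. Consequently each entry of $\tilde R$ has mean square at most $1+o(1)$.

\emph{Step 2: many $\tilde\rho_i$ are nearly singular.}
We estimate $\E\det\tilde G$ from both sides. Since $\E X=0$, we have
\[ \E\det\tilde G = \E\det(\tilde\rho_i+\tilde\rho_j)+\E\det\Sym\tilde R. \]
The first term is $2\E\det\tilde\rho+1/2$. The second is at least $-1/2-o(1)$, because
\[ \det\Sym\tilde R = \tfrac12\tilde R_{11}\tilde R_{22}+\tfrac12\det\tilde R-\tfrac14(\tilde R_{12}^2+\tilde R_{21}^2). \]
For the upper bound we use the identity
\[ \Phi(I-B) = 4\det\Sym B-2\tr B\det B+(\det B)^2. \]
For $i\ne j$ it gives $2\det\tilde G \le \tr B\det\tilde B$. By Step 1, $0 \le \tr B \le C\gamma_2-\tr R$ and $\det\tilde B \le C(1+\|\tilde R\|^2)$ for an absolute constant $C$. Thus
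\[ 2\det\tilde G \le C(C\gamma_2-\tr R)(1+\|\tilde R\|^2). \]
For $i=j$ both sides are $O(n^{3/2})$, so the inequality holds on average up to $o(1)$. The term involving $\tr R$ is minus a Gram kernel and can be dropped. We conclude that $\E\det\tilde\rho \le O(\gamma_2)+o(1) = O(\sqrt\eta)$.

Let $\lambda_i$ be the smaller eigenvalue of $\tilde\rho_i$, with unit eigenvector $\zeta_i$. For a fixed $\zeta$, the vectors $X_i\Gamma^{-1/2}\zeta$ with $\zeta\T\tilde\rho_i\zeta<0$ have pairwise negative inner products, so there are at most $n+1$ of them. Using $\lceil\sqrt n\,\rceil$ equally spaced directions $\zeta$, we see that almost all $i$ have $\lambda_i \ge -o(1)$, and so $\det\tilde\rho_i \ge \lambda_i^2-o(1)$. Therefore $\E\lambda_i^2 = O(\sqrt\eta)$, and at least half of the indices satisfy $\lambda_i \le O(\eta^{1/4})$. Call these indices \emph{good}.

\emph{Step 3: improving $\Pi$.}
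Choose a small constant $\phi$, then a much smaller constant $\psi$, and put $\eta = \psi^8$. If $i$ is good and a unit vector $\zeta$ is within $t\ge\psi$ of $\pm\zeta_i$, then $\zeta\T\tilde\rho_i\zeta \le O(t^2)$. Observe also that on any subset $T'\subseteq T$ the new value of $\Gamma$ is $\E_{T'}G \preceq 2\E_{T'}\rho$.

Suppose that half of the good indices have $\pm\zeta_i$ within $\phi$ of $(0,1)$. Passing to them multiplies $\gamma_1$ by $O(1)$ and $\gamma_2$ by $O(\phi^2)$. So $\Pi$ is multiplied by $\Omega(\phi^{-2\nu})>1$, a contradiction.

Otherwise there are $\Omega(\psi|T|)$ good indices with $\pm\zeta_i$ within $\psi$ of a single unit vector $\zeta$, whose first coordinate is at least $\phi/2$. Let $\xi$ be the unit vector along $\Gamma^{-1/2}\zeta$. For these indices
\[ \xi\T\rho_i\xi = \frac{\zeta\T\tilde\rho_i\zeta}{|\Gamma^{-1/2}\zeta|^2} \le O(\psi^2/\phi^2)\,\gamma_1. \]
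Pass to them, and rotate their frames so that the first vectors become $\U_i\xi$. This multiplies $\gamma_1$ by $O(\psi^2/\phi^2)$ and $\gamma_2$ by $O(1)$. So $\Pi$ is multiplied by $\Omega(\psi^{1-2\mu}\phi^{2\mu})$. Since $\mu>1/2$, this exceeds $1$ for small $\psi$, which is again a contradiction.
\end{proof}

We can now put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{t_planes}]
As noted before Lemma~\ref{l_small}, only the first bound remains to be proved. Let $\Pi_0$ be the maximum of $|H(w,\eps)|\eps^{-\mu}$ over all clusters of size at least $C_0n^{3/2}$. It is attained, since these clusters have $\eps\in[\kappa,1]$. We claim that
\begin{equation} \label{start}
\Pi_0\kappa^{\mu+\nu} \gg n^{3/2}\Delta.
\end{equation}
If $\alpha\ge1/2$, then $\delta = \Omega(\Delta)$ and $H(w,1) = [m]$, so the left side is at least $m\kappa = \Omega(m\Delta/\sqrt n)$. If $\alpha<1/2$, then $\Delta = O(1)$ and $\delta = \Theta(\alpha^2)$. Every other plane is at angle $\alpha$ from some unit vector in $U_1$. So some unit vector $w\in U_1$ is within angle $2\alpha$ of $\Omega(\alpha m)$ planes, all of which belong to $H(w,4\alpha^2)$. As $\alpha \ge n^{-1/5}$, we get
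\[ \Pi_0\kappa^{\mu+\nu} = \Omega\big(\alpha m\,n^{-\mu/2}(\alpha^2/\sqrt n)^\nu\big) = \Omega(m\,n^{-0.484}). \]
In both cases \eqref{start} follows from $m\gg n^2$.

Let $S = H(w,\eps)$ attain $\Pi_0$. Then $|S| \ge \Pi_0\kappa^\mu \gg n^{3/2}\Delta$. Since $4^\mu>2$, maximality implies that $|H(w',\eps/4)| \le |S|/2$ for every $w'$. Take $\eta$ from Lemma~\ref{l_flat}. By Lemma~\ref{l_round}, along a subsequence $S$ has an $\eta$-flat subset of size $\Omega(|S|)$. Lemma~\ref{l_flat} now gives $\Pi_0 = O(n^{3/2}\kappa^{-\mu-\nu})$, contradicting \eqref{start}.
\end{proof}

\section{Concluding remarks} \label{remarks}

Theorem~\ref{t_planes} falls short of determining the order of $N^{\theta_1}(2,n)$, which we have placed between $n^2$ and $n^3$. We conjecture that it is $\Theta(n^2)$. Only angles $\alpha<n^{-1/5}$ remain, and for these the first clustering step loses too much. As $\alpha\to0$ the problem resembles Littlewood's problem on mutually touching cylinders, for which the bound of Solymosi and Zahl \cite{SZ25} is exponential in the dimension.

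For $k\ge3$ we have no bound on $N^{\theta_1}(k,n)$ beyond Theorem~\ref{t_upper}. In the other direction, one can restrict the direct sums in Corollary~\ref{c_k} to the words of a Reed--Solomon code of dimension $j$. Two such sums share at most $j-1$ summands, so $N^{\theta_j}(k,n) = \Omega(n^{2j})$ for fixed $j\le k$. It would be interesting to know for which $j<k$ this is the true order.

Finally, Corollary~\ref{c_k} leaves a factor $e^{O(k)}$ undetermined. Removing it would in particular require the asymptotics of $N(n)$, which are not known.

\begin{thebibliography}{99}
\bibitem{BDKS18} I. Balla, F. Dr\"axler, P. Keevash and B. Sudakov, Equiangular lines and spherical codes in Euclidean space, \emph{Invent. Math.} 211 (2018), 179--212.
\bibitem{BS19} I. Balla and B. Sudakov, Equiangular subspaces in Euclidean spaces, \emph{Discrete Comput. Geom.} 61 (2019), 81--90.
\bibitem{B93} A. Blokhuis, Polynomials in finite geometries and combinatorics, in \emph{Surveys in Combinatorics 1993}, Cambridge University Press, 1993, 35--52.
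\bibitem{B16} B. Bukh, Bounds on equiangular lines and on related spherical codes, \emph{SIAM J. Discrete Math.} 30 (2016), 549--554.
\bibitem{dC00} D. de Caen, Large equiangular sets of lines in Euclidean space, \emph{Electron. J. Combin.} 7 (2000), R55.
\bibitem{DGS77} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.
\bibitem{FK99} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.
\bibitem{F97} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem{GY18} A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, \emph{Adv. Math.} 330 (2018), 810--833.
\bibitem{LS73} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.
\bibitem{S74} V. M. Sidelnikov, New bounds for densest packing of spheres in $n$-dimensional Euclidean space, \emph{Math. USSR-Sb.} 24 (1974), 147--157.
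\bibitem{SZ25} J. Solymosi and J. Zahl, On the number of pairwise touching cylinders in $\R^d$, arXiv:2512.24595.
\bibitem{WY25} L. Wang and K. Ye, Upper bounds for $s$-distance subspaces, arXiv:2511.09076.
\end{thebibliography}

\end{document}
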